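\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Involutions with Few Commuting Conjugates]{Involutions Commuting with Few of Their Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that an involution $t$ of an arbitrary finite group $G$ commutes with at most $n$ of its conjugates. We prove that either $t$ is central modulo $O(G)$, or $t$ commutes with a conjugate $t' \ne t$ for which $|G:C_G(tt')|$ is bounded in terms of $n$. This extends both the Brauer--Fowler theorem and Glauberman's $Z^*$-theorem. The proof does not use the classification of finite simple groups. In particular, it removes the classification from Skresanov's solution of a problem of Strunkov, and from the one-class case of a theorem of Guralnick and Robinson.
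\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be an involution in a finite group $G$. Two classical theorems produce normal subgroups of $G$ when $t$ commutes with few elements. Brauer and Fowler \cite{BF} showed that if $C_G(t)$ is small, then $G$ cannot be a large simple group. Glauberman \cite{Gl} showed that if $t$ commutes with none of its other conjugates, then $t$ is central modulo $O(G)$, the largest normal subgroup of odd order.

Strunkov \cite[Problem 11.96]{KN} asked whether the order of a finite simple group is already bounded in terms of the number of involutions in $C_G(t)$. He had proved a result of this kind for a pair of nonconjugate involutions (see \cite[Proposition 1]{Sk}). Skresanov \cite{Sk} answered the question affirmatively, for locally finite simple groups as well. Guralnick and Robinson \cite{GR} then bounded the order of a finite simple group in terms of $|x^G \cap C_G(y)|$, for any involutions $x$ and $y$. Both proofs go through the list of finite simple groups. Without the classification, it is shown in \cite{GR} that if $G$ is simple and $|C_G(t):O(C_G(t))|$ is fixed, then $|G|$ is at most $(1+o(1))|C_G(t)|^2$ times the number of involutions in $C_G(t)$. See \cite{DES} for the situation at odd primes, where the direct analogue of Strunkov's question has a negative answer.

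We show that a bound on $|t^G \cap C_G(t)|$ has a strong consequence in every finite group, and we do so without the classification.

\begin{theorem} \label{t:main}
There is a function $f$ with the following property. Let $G$ be a finite group and let $t \in G$ be an involution with $|t^G \cap C_G(t)| \le n$. Then either $tO(G)$ is central in $G/O(G)$, or there is a conjugate $t' \ne t$ of $t$ which commutes with $t$ and satisfies
$$|G:C_G(tt')| \le f(n).$$
\end{theorem}

The case $n=1$ is the $Z^*$-theorem. In the second alternative, the normal closure of the involution $tt'$ has order bounded in terms of $n$, by Dietzmann's lemma. As far as we know, Theorem \ref{t:main} is new even if the classification is allowed. It leads to the following two results, whose proofs are also independent of the classification.

\begin{cor} \label{c:simple}
Let $G$ be a finite group with no nontrivial abelian normal subgroup, and let $t \in G$ be an involution with $|t^G \cap C_G(t)| \le n$. Then $|\langle t^G \rangle|$ is bounded in terms of $n$. In particular, if $G$ is simple or almost simple, then $|G|$ is bounded in terms of $n$.
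\end{cor}

\begin{cor} \label{c:lf}
Let $G$ be a locally finite group with an involution $t$ such that $t^G \cap C_G(t)$ is finite. Then either $[G,t]$ contains no involution, or $G$ has a finite normal subgroup of even order. In particular, if $G$ is simple, then it is finite.
\end{cor}

These contain Skresanov's theorem and the case $x=y$ of the theorem of Guralnick and Robinson. We do not recover their result for nonconjugate $x$ and $y$. Indeed, the analogue of Corollary \ref{c:simple} for two classes is false. This and other examples are given at the end of the paper.

Theorem \ref{t:main} is a consequence of the $Z^*$-theorem and the following gap theorem, which is what we actually prove.

\begin{theorem} \label{t:gap}
For each $n$ there is $c(n)>0$ with the following property. If $t$ is an involution in a finite group $G$ and $|t^G \cap C_G(t)| \le n$, then the proportion of $s \in t^G$ for which $ts$ has even order is either $0$ or at least $c(n)$.
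\end{theorem}

The proof is by induction on $n$. We first reduce to almost simple groups. There we take a smallest class $Z$ among those of the products $tt'$. If $Z \ne t^G$, an estimate for character ratios gives a factorization $t=zw$ with $z \in Z$, in which $w$ commutes with a positive proportion of $Z$. Comparing $C_G(z)$ and $C_G(w)$ then reduces the problem to the case where only boundedly many products $ts$ have even order. In that case $t^G$ turns out to be closed under products of distinct commuting elements. We finish with theorems of Aschbacher and Bender if its commuting graph is disconnected, and with the Brauer--Fowler theorem if it is connected.

The argument is effective, but it gives very large values of $f(n)$. The groups $\PSU_3(2^a)$ show that $f(n) > n^4$ for infinitely many $n$.

\section{Proof of Theorems \ref{t:main} and \ref{t:gap}}

All groups in this section are finite. Apart from the Odd Order Theorem \cite{FT}, we use the following results, none of which depends on the classification.

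\begin{itemize}
\item[(BF)] The order of a simple group containing an involution $t$ is bounded in terms of the order of the centralizer of $t$ \cite{BF}.

\item[($Z^*$)] If $t \in G$ is an involution and $t^G \cap C_G(t)=\{t\}$, then $[G,t] \le O(G)$, and so $G=C_G(t)O(G)$ \cite{Gl}.

\item[(BW)] If a four-group $V=\{1,a,b,c\}$ acts on a group $O$ of odd order, then $|O||C_O(V)|^2=|C_O(a)||C_O(b)||C_O(c)|$. This is the Brauer--Wielandt formula \cite{Wi}.

\item[(J)] The order of a nonabelian simple group is bounded in terms of the least degree of its nontrivial irreducible complex characters. This follows from Jordan's theorem \cite[14.12]{Is}.

\item[(AB)] Let $K$ be a class of involutions in a nonabelian simple group $G$. Suppose that $K$ contains the product of any two distinct commuting elements of $K$, and that the commuting graph on $K$ is disconnected. Then $G$ has a strongly embedded subgroup \cite{As}, and hence $G$ is $\PSL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$ with $q \ge 4$ a power of $2$ \cite{Be}.
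\end{itemize}

\subsection{Counting Products of Even Order}

Let $a$ and $b$ be involutions. If $ab$ has odd order, then $a$ and $b$ are conjugate in $\langle a,b \rangle$. If $ab$ has even order, we write $j(a,b)$ for the involution $j$ in $\langle ab \rangle$. It commutes with $a$ and $b$. Within $\langle a,b \rangle$, the elements $aj$ and $bj$ are conjugate to $a$ and $b$ respectively if $4$ divides the order of $ab$, and to $b$ and $a$ respectively otherwise. Sorting pairs by the value of $j(a,b)$ is a standard device, familiar from Thompson's order formula and also used in \cite{Sk}.

Let $K$ be a conjugacy class of involutions of $G$, and let $t \in K$. Put
$$\nu(K)=|K \cap C_G(t)|, \qquad e(K)=|\{s \in K : ts \text{ has even order}\}|,$$
and $\epsilon(K)=e(K)/|K|$. If $t' \in K$ commutes with $t$ and $t' \ne t$, we call the involution $tt'$ a \emph{link} of $K$, and say that it is a link \emph{at} $t$. There are $\nu(K)-1$ links at $t$. For a link $z$, set
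$$K_z=\{s \in K : sz \in K\}.$$
This is the set of $s$ at which $z$ is a link, and it lies in $C_G(z)$. If $s \in K$ and $ts$ has even order, then $j(t,s)$ is a link at both $t$ and $s$. Thus $\epsilon(K)=0$ if and only if $\nu(K)=1$. When $\nu(K) \ge 2$, let $\ell(K)$ be the least value of $|z^G|$ as $z$ runs over the links of $K$.

\begin{lemma} \label{l:count}
Suppose that $2 \le \nu(K) \le n$, and let $z$ be a link at $t$.
\begin{enumerate}
\item $|K| \le |z^G||K_z| \le n|K|$.
\item If $s \in K$ commutes with $z$, then $ts$ or $tzs$ has even order. Consequently $|K \cap C_G(z)| \le 2e(K)$ and $|z^G \cap C_G(t)| \le 2\epsilon(K)|z^G|$.
\item $1/(2\ell(K)) \le \epsilon(K) \le n^2/\ell(K)$.
\item If $\langle t,z \rangle$ normalizes a subgroup $O \le G$ of odd order, then $|z^O| \le n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the pairs $(s,y) \in K \times z^G$ such that $y$ is a link at $s$.

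In (2), the involution $z$ commutes with $ts$, so $ts$ and $zts$ cannot both have odd order. This gives the first inequality. The second follows by counting the commuting pairs in $K \times z^G$.

By (1) and (2), $|K| \le 2e(K)|z^G|$ for every link $z$. On the other hand, each $s \in K$ with $ts$ of even order lies in $K_y$ for one of the fewer than $n$ links $y$ at $t$, and $|K_y| \le n|K|/\ell(K)$. This proves (3).

Finally, put $t'=tz$ and $V=\langle t,t' \rangle$. By (BW),
$$|z^O|=|C_O(t):C_O(V)| \cdot |C_O(t'):C_O(V)|.$$
The first factor is the number of $C_O(t)$-conjugates of $t'$. These lie in $K \cap C_G(t)$, so there are at most $n$ of them. The second factor is bounded in the same way, and (4) follows.
\end{proof}

By (3) and ($Z^*$), Theorem \ref{t:gap} implies Theorem \ref{t:main} with $f(n)=n^2/c(n)$. So our task is to bound $\epsilon(K)$ from below when $2 \le \nu(K) \le n$.

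We will often apply the notation above to a class $K' \subseteq K$ of a subgroup $H$. Then $\nu(K') \le \nu(K)$ and $e(K') \le e(K)$. If $\nu(K')=\nu(K)$, then every element of $K$ that commutes with an element of $K'$ lies in $K'$.

\begin{lemma} \label{l:full}
Let $K' \subseteq K$ be a conjugacy class of a subgroup $H$ of $G$. If $\nu(K')=\nu(K) \le n$ and $\epsilon(K')<1/(2n)$, then $K'=K \cap H$.
\end{lemma}

\begin{proof}
Suppose that $t \in (K \cap H) \setminus K'$. For each $s \in K'$, the product $ts$ has even order, and $j=j(t,s)$ is a link of $K$ at $t$ and at $s$. Since $\nu(K')=\nu(K)$, we have $sj \in K'$, so $j$ is also a link of $K'$. There are fewer than $n$ possibilities for $j$. Each of them commutes with at most $2e(K')$ elements of $K'$, by Lemma \ref{l:count}(2) applied in $H$. Hence $|K'| \le 2ne(K')$, a contradiction.
\end{proof}

\subsection{Reduction to Almost Simple Groups}

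We begin with abelian normal subgroups.

\begin{lemma} \label{l:module}
For each $n \ge 2$ there is $c_0(n)>0$ with the following property. If $\nu(K) \le n$ and $t \in K$ acts nontrivially on an elementary abelian normal $2$-subgroup $N$ of $G$, then $\epsilon(K) \ge c_0(n)$.
\end{lemma}

\begin{proof}
For $s \in K$, the set $s^N=s[N,s]$ consists of conjugates of $s$ commuting with $s$. So, regarding $N$ as a vector space over $\mathbb{F}_2$, both $[N,s]$ and $N/C_N(s)$ have dimension at most $d=\lfloor \log_2 n \rfloor$. Fix $k$ with $2^k>(kd+2)^d$, and suppose that $\epsilon(K)<4^{-k-1}$. Choose $1 \ne v \in [N,t]$. This is a link at $t$.

We first note that for any $a,b \in K$, there are at most $2e(K)$ elements $s \in K$ for which $a^sb$ has even order. Indeed, $aa^s=(as)^2$, and squaring is injective on elements of odd order. So $s \mapsto a^s$ is injective once we discard the $e(K)$ elements $s$ for which $as$ has even order.

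Now choose $s_1,\dots,s_k \in K$ independently and uniformly. For a subset $I$ of $\{1,\dots,k\}$, let $g_I$ be the product of the $s_i$ with $i \in I$, in increasing order of $i$. Fix $a,b \in K$ and $I \ne J$. We claim that $a^{g_I}b^{g_J}$ has even order with probability at most $2\epsilon(K)$. Let $i$ be the largest element of the symmetric difference of $I$ and $J$. By symmetry we may assume that $i \in I$. Then $a^{g_I}b^{g_J}$ is conjugate to $a_1^{s_i}b_1$, where $a_1,b_1 \in K$ depend only on $s_1,\dots,s_{i-1}$. The claim now follows from the previous paragraph.

Since $4^k \cdot 4\epsilon(K)<1$, we can choose the $s_i$ so that $t^{g_I}t^{g_J}$ and $t^{g_I}(tv)^{g_J}$ have odd order whenever $I \ne J$. By Lemma \ref{l:count}(2), $t^{g_I}$ then commutes with $v^{g_J}$ if and only if $I=J$.

All the $v^{g_J}$ lie in the subspace $U$ spanned by $v$ and the $[N,s_i]$, which has dimension at most $kd+1$. The characteristic function of $C_U(t^{g_I})$ is a polynomial function $U \to \mathbb{F}_2$ of degree at most $d$. Evaluating at the $v^{g_J}$ shows that these $2^k$ functions are linearly independent. But the polynomial functions of degree at most $d$ on $U$ form a space of dimension at most $(kd+2)^d$. This contradiction shows that we may take $c_0(n)=4^{-k-1}$.
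\end{proof}

Call a class of involutions \emph{basic}, with socle $X$, if it is the class of an involution $t$ in a group $X\langle t \rangle$, where $X$ is a nonabelian simple normal subgroup with trivial centralizer. We allow $t \in X$. By ($Z^*$) and the Odd Order Theorem, every basic class $K$ has $\nu(K) \ge 2$.

\begin{lemma} \label{l:support}
Suppose that $\nu(K) \le n$. Let $N=X_1 \times \dots \times X_k$ be a normal subgroup of $G$, with each $X_i$ nonabelian simple. For $t \in K$, let $\sigma(t)$ be the set of factors $X_i$ not centralized by $t$. Then $|\sigma(t)| \le 2n$. If $X \in \sigma(t)$, then either $|X| \le n!$, or there is a basic class $K_1$ with socle $X$ such that $\nu(K_1) \le n$ and $e(K_1) \le e(K)$.
\end{lemma}

\begin{proof}
Let $Y$ be the product of the factors in one orbit of $\langle t \rangle$ on $\sigma(t)$. By ($Z^*$) applied in $Y\langle t \rangle$, there is a link at $t$ of the form $tt^y$ with $y \in Y$. This link lies in $Y$. So there are fewer than $n$ orbits, and $|\sigma(t)| \le 2n$.

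If $X^t \ne X$, then $tt^x=x^tx$ is a link at $t$ for every involution $x \in X$. So $X$ has fewer than $n$ involutions, and $|X| \le n!$. If $X^t=X$, let $K_1$ be the image of $t^X$ in $\Aut(X)$. Products of two elements of $t^X$ lie in $X$. Hence $t^X \to K_1$ is a bijection which preserves the orders of such products, and the inequalities follow.
\end{proof}

\begin{prop} \label{p:reduce}
For all $n \ge 2$ and $M$ there is $c_1(n,M)>0$ with the following property. If $2 \le \nu(K) \le n$ and $\epsilon(K)<c_1(n,M)$, then there is a basic class $K_1$, with socle of order greater than $M$, such that $\nu(K_1) \le n$ and $e(K_1) \le e(K)$.
\end{prop}

\begin{proof}
Let $N_0$ be maximal among the normal subgroups of $G$ containing no link, and use bars for images in $G/N_0$. As $K$ has a link, $K \cap N_0$ is empty. If $t,s \in K$ and $ts$ has even order, then $j(t,s) \notin N_0$. So $\bar{t}\bar{s}$ has even order, and $j(\bar{t},\bar{s})$ is the image of $j(t,s)$. Hence the links at $\bar{t}$ are exactly the images of the links at $t$, and $2 \le \nu(\bar{K}) \le n$. The fibres of $K \to \bar{K}$ have equal size, so $\epsilon(\bar{K})=\epsilon(K)$ and $e(\bar{K}) \le e(K)$. We may therefore assume that every nontrivial normal subgroup of $G$ contains a link.

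Write $\epsilon=\epsilon(K)$, and assume that $\epsilon<\min(1/2,c_0(n))$. Let $N$ be a minimal normal subgroup of $G$. Since $N$ contains a link, it has even order. By Lemma \ref{l:count}, $|N| \ge 1/(2\epsilon)$ and $t$ does not centralize $N$. So Lemma \ref{l:module} shows that $N$ is a direct product of $k$ nonabelian simple groups, permuted transitively by $G$.

If $\sigma(s) \cap \sigma(t)$ is empty, then $s$ and $t$ induce distinct commuting involutions on $N$, so $ts$ has even order. Each factor belongs to $\sigma(s)$ for a proportion at most $2n/k$ of the elements $s \in K$. Thus $1-\epsilon \le 4n^2/k$, and $k \le 8n^2$. Each factor therefore has order at least $(2\epsilon)^{-1/(8n^2)}$. For small enough $\epsilon$ this exceeds both $M$ and $n!$, and Lemma \ref{l:support} provides $K_1$.
\end{proof}

\subsection{Products of Classes in Simple Groups}

In this subsection $X$ is a nonabelian simple group, and $D$ is the least degree of a nontrivial irreducible complex character of $X$. As in \cite{GR} and \cite{Sk}, we will bound $|X|$ by bounding $D$ and using (J).

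The next lemma is a form of the eigenvalue multiplicity argument in Gowers' work on quasirandom groups \cite{Go}. If $\phi$ is a function from a finite set to a finite-dimensional complex inner product space, let $\mu(\phi)$ be its mean, and let $\var(\phi)$ be the mean of $\|\phi-\mu(\phi)\|^2$.

\begin{lemma} \label{l:mix}
Let $X$ act transitively on sets $A$ and $B$. Let $E \subseteq A \times B$ be $X$-invariant, with $|E| \ge \delta|A||B|>0$. If $\phi$ and $\psi$ are functions from $A$ and $B$ to the same inner product space, then
$$\left| \frac{1}{|E|}\sum_{(a,b) \in E} \langle \phi(a),\psi(b) \rangle - \langle \mu(\phi),\mu(\psi) \rangle \right| \le \left( \frac{\var(\phi)\var(\psi)}{\delta D} \right)^{1/2}.$$
\end{lemma}

\begin{proof}
Give $A$ and $B$ the uniform probability measures. Define $T:L^2(B) \to L^2(A)$ by letting $(Th)(a)$ be the mean of $h(b)$ over those $b$ with $(a,b) \in E$. Then $T$ commutes with $X$, and $\tr(T^*T)=|A||B|/|E| \le 1/\delta$. By transitivity, both $T$ and $T^*$ send the constant function $1$ to $1$. Each eigenspace of $T^*T$ on the functions of mean zero is an $X$-module with no trivial constituent, so has dimension at least $D$. Hence $T$ has norm at most $(\delta D)^{-1/2}$ on these functions. Apply this to each coordinate of $\psi-\mu(\psi)$, and use the Cauchy--Schwarz inequality.
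\end{proof}

\begin{lemma} \label{l:ratio}
Let $Z$ and $Y$ be classes of involutions of $X$, and let $\delta>0$. Suppose that there are at least $\delta|Z|\max(|Z|,|Y|)$ pairs $(u,y) \in Z \times Y$ with $uy \in Z$. Then $D \le 4/\delta^3$.
\end{lemma}

\begin{proof}
Suppose not. Then $\eta=(\delta D)^{-1/2}$ satisfies $2\eta<\delta \le 1$. The sets
$$E_1=\{(u,u') \in Z \times Z : uu' \in Y\}, \qquad E_2=\{(u,y) \in Z \times Y : uy \in Z\}$$
have the same size, and so both satisfy the hypothesis of Lemma \ref{l:mix}.

Let $\rho$ be a nontrivial irreducible unitary representation of $X$, with character $\chi$. Let $\alpha$ and $\beta$ be the values of $\chi/\chi(1)$ on $Z$ and $Y$. They are real, and $\beta<1$ since $\rho$ is faithful. Use the inner product $\tr(PQ^*)/\chi(1)$ on matrices. By Schur's lemma, the restriction of $\rho$ to $Z$ has mean $\alpha I$ and variance $1-\alpha^2$, and similarly for $Y$. For involutions $a$ and $b$ we have $\langle \rho(a),\rho(b) \rangle=\chi(ab)/\chi(1)$. Applying Lemma \ref{l:mix} to $E_1$ and $E_2$ gives
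$$|\beta-\alpha^2| \le \eta(1-\alpha^2), \qquad |\alpha-\alpha\beta| \le \eta\sqrt{(1-\alpha^2)(1-\beta^2)}.$$
By the first inequality, $1-\beta \ge (1-\eta)(1-\alpha^2) \ge (1-\alpha^2)/2$. Also $1-\beta^2 \le 2(1-\beta)$. So the second inequality gives $|\alpha|(1-\beta) \le 2\eta(1-\beta)$, whence $|\alpha| \le 2\eta$.

This holds for every nontrivial $\chi$. Decomposing the permutation character of $X$ on $Z$, we find that $|Z \cap C_X(u)| \le 1+2\eta|Z|$ for $u \in Z$. But $u$ commutes with itself, and with the at least $\delta|Z|$ further elements $u'$ for which $(u,u') \in E_1$. As $2\eta<\delta$, this is a contradiction.
\end{proof}

Now let $K$ be a basic class, in $G=X\langle t \rangle$ with $t \in K$. Every nonidentity element of $G$ has more than $D$ conjugates under $X$. The links of $K$ lie in $X$. Each link commutes with an element of $K$, so each $G$-class of links is a single $X$-class.

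\begin{prop} \label{p:factor}
Suppose that $\nu(K) \le n$. Let $Z \ne K$ be a class of links with $|Z| \le \lambda\ell(K)$, where $\lambda \ge 1$. If $D>32n^3\lambda^3$, then there are commuting involutions $z \in Z$ and $w \in G$ with $t=zw$ such that
$$|z^{C_G(w)}| \ge \frac{|Z|}{4n^2\lambda} \qquad \text{and} \qquad |Z||w^G| \le 8n^4\lambda^2|K|.$$
\end{prop}

\begin{proof}
For every $u \in Z$, the product $tu$ has even order. Suppose that this order is divisible by $4$ for at least half of the elements $u$. For such $u$, the involution $j(t,u)$ is a link at $t$, and $uj(t,u) \in Z$. So there is a link $y$ such that $uy \in Z$ for at least $|Z|/(2n)$ elements $u \in Z$. As $|y^G| \ge |Z|/\lambda$, Lemma \ref{l:ratio} applies with $Y=y^G$ and $\delta=1/(2n\lambda)$. It gives $D \le 32n^3\lambda^3$, contrary to hypothesis.

Hence $tu$ has twice odd order for at least half of the elements $u \in Z$. For these $u$ we have $tj(t,u) \in Z \cap C_G(t)$. By Lemma \ref{l:count},
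$$|Z \cap C_G(t)| \le 2\epsilon(K)|Z| \le 2n^2\lambda.$$
So there is $z \in Z \cap C_G(t)$ such that, with $w=tz$, we have $j(t,u)=w$ for at least $|Z|/(4n^2\lambda)$ of these $u$. Each such $u$ is conjugate to $z$ in $\langle t,u \rangle \le C_G(w)$. This gives the first inequality. The second follows from it, since
$$|w^G||z^{C_G(w)}|=|G:C_G(\langle t,z \rangle)|=|K||z^{C_G(t)}| \le 2n^2\lambda|K|. \qedhere$$
\end{proof}

\subsection{Boundedly Many Products of Even Order}

We now prove Theorem \ref{t:gap} by induction on $n$. For $n=1$ we may take $c(1)=1$. Fix $n \ge 2$, assume the theorem for $n-1$, and put $c=\min(c(n-1),1/(2n))$. Then for any class $K'$ of involutions in any finite group,
\begin{equation} \label{e:ind}
\nu(K')<n \ \text{ and } \ \epsilon(K')<c \quad \Longrightarrow \quad \nu(K')=1.
\end{equation}

\begin{prop} \label{p:few}
Let $K$ be a basic class with socle $X$. If $\nu(K) \le n$ and $e(K) \le m$, then $|X|$ is bounded in terms of $n$ and $m$.
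\end{prop}

\begin{proof}
We keep the notation of the previous subsection. By Lemma \ref{l:count}, $|K| \le 2m\ell(K)$, and every class $Z$ of links satisfies $|Z| \le n|K| \le \lambda\ell(K)$ with $\lambda=2nm$. If $Z \ne K$, then Proposition \ref{p:factor} shows that either $D \le 32n^3\lambda^3$ or
$$D<|w^G| \le 8n^4\lambda^2|K|/|Z| \le 16n^4\lambda^2m.$$
In both cases we are done by (J). So we may assume that every link lies in $K$. In particular $K \subseteq X$ and $G=X$.

Let $\Gamma$ be the commuting graph on $K$. If $\Gamma$ is disconnected, then $G$ is one of the groups listed in (AB). Each of these has a single class of involutions and an elementary abelian subgroup of order $q$. So $q \le n+1$, and $|G|$ is bounded.

Suppose that $\Gamma$ is connected, and put $b=\lceil m/c \rceil \ge 2m$. We claim that if a proper subgroup $H$ contains two distinct commuting elements of $K$, then $|K \cap H| \le b$. If $K \cap H$ contains two elements that are not conjugate in $H$, then every element of $K \cap H$ has a product of even order with one of them. So $|K \cap H| \le 2m$ in this case. Otherwise $K'=K \cap H$ is a single class of $H$, with $\nu(K') \ge 2$. If $\nu(K')=\nu(K)$, then $K'=K$ by connectedness, which is impossible as $K$ generates $G$. So $\nu(K')<n$, and $\epsilon(K') \ge c$ by \eqref{e:ind}. Thus $|K'| \le m/c$, proving the claim.

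If $|K| \le b$, then $|G| \le b!$. Otherwise, choose distinct $t_0,\dots,t_b \in K$ such that each $t_i$ with $i \ge 1$ commutes with an earlier one. By the claim they generate $G$, so their common centralizer is trivial. For $i \ge 1$, the orbit of $t_i$ under the common centralizer of $t_0,\dots,t_{i-1}$ has size at most $n$. Therefore $|C_G(t_0)| \le n^b$, and (BF) completes the proof.
\end{proof}

Combining this with Proposition \ref{p:reduce}, we obtain a statement about all finite groups.

\begin{cor} \label{c:few}
For each $m$ there is $c_2(n,m)>0$ such that $\epsilon(K) \ge c_2(n,m)$ whenever $K$ is a class of involutions in a finite group with $2 \le \nu(K) \le n$ and $e(K) \le m$.
\end{cor}

\subsection{The General Case}

\begin{prop} \label{p:basic}
Let $K$ be a basic class with socle $X$. If $\nu(K) \le n$, then $|X|$ is bounded in terms of $n$.
\end{prop}

\begin{proof}
Let $G=X\langle t \rangle$ and $D$ be as before, and let $Z$ be a class of links with $|Z|=\ell(K)$. If $Z=K$, then $e(K) \le n^2$ by Lemma \ref{l:count}(3), and Proposition \ref{p:few} applies. So assume that $Z \ne K$. By (J), it suffices to reach a contradiction when $D$ is large enough in terms of $n$.

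Write $t=zw$ as in Proposition \ref{p:factor}, with $\lambda=1$. Let $W=w^G$, and let $E \subseteq Z \times W$ be the $G$-orbit of $(z,w)$. Then $|E|=\delta|Z||W|$ with $\delta \ge 1/(4n^2)$. We consider the classes
$$K'=t^{C_G(z)}=z \cdot w^{C_G(z)} \qquad \text{and} \qquad K''=t^{C_G(w)}=w \cdot z^{C_G(w)}$$
of the groups $C_G(z)$ and $C_G(w)$.

\medskip
\noindent \emph{Step 1. Both $\epsilon(K')$ and $\epsilon(K'')$ are less than $\min(c,c_2(n,n^5))$.}

For $z_1,z_2 \in Z$, put $\theta(z_1,z_2)=0$ if $z_1z_2$ has odd order. Otherwise let $\theta(z_1,z_2)$ be the proportion of $w_1 \in W$ for which $(z_1,w_1)$ and $(z_2,w_1)$ both lie in $E$. For such $w_1$ we have $(z_1w_1)(z_2w_1)=z_1z_2$. So the mean of $\theta$ on $Z \times Z$ is $\delta^2\epsilon(K'')$, and the mean of $\theta^2$ is at least $\delta^4\epsilon(K'')^2$.

Choose $z_1,z_2 \in Z$ and $w_1,w_2 \in W$ independently and uniformly. The mean of $\theta^2$ is the probability that $z_1z_2$ has even order and all four pairs $(z_i,w_k)$ lie in $E$. In this event $z_1z_2$ commutes with $w_1w_2$, and
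$$(z_1w_1)(z_2w_2)=(z_1z_2)(w_1w_2).$$
So either this element has even order, or $w_1w_2$ has even order and $j(w_1,w_2)=j(z_1,z_2)$. Given that $(z_1,w_1)$ and $(z_2,w_2)$ lie in $E$, the elements $z_1w_1$ and $z_2w_2$ are independent and uniform in $K$. Thus the first possibility contributes at most $\epsilon(K) \le n^2/D$. For a fixed involution $j$, the probability that $j(w_1,w_2)$ is defined and equal to $j$ is at most $1/|j^G|$, by conjugation invariance. Thus the second possibility contributes at most $1/D$. We conclude that
$$\delta^4\epsilon(K'')^2 \le (n^2+1)/D.$$
Interchanging $Z$ and $W$ gives the same bound for $K'$. Step 1 follows when $D$ is large.

\medskip
\noindent \emph{Step 2. $\nu(K')=1$.}

Otherwise $\nu(K')=n=\nu(K)$ by \eqref{e:ind}, and $K'=K \cap C_G(z)$ by Lemma \ref{l:full}. As $z$ is a link of $K$, it is then a link of $K'$. But $z$ commutes with all of $K'$, so $\epsilon(K') \ge 1/2$ by Lemma \ref{l:count}(2). This contradicts Step 1.

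\medskip
\noindent \emph{Step 3. $\nu(K'')=\nu(K)$.}

Let $P$ be a Sylow $2$-subgroup of $C_G(z)$ containing $t$. Since $\epsilon(K')=0$, we have $K' \cap P=\{t\}$, and so $t$ is central in $P$. The set $K_z$ is a nonempty union of classes of involutions of $C_G(z)$, so it contains an element $s \in P$. Then $z$ is a link at $s$. Moreover $s$ commutes with $t$ and $z$, so $\langle s,z \rangle \le C_G(w)$.

Suppose that $\nu(K'')<\nu(K)$. Then $\nu(K'')=1$ by \eqref{e:ind}. Put $H=C_G(w)$, and note that $C_H(t)=C_H(z)$. By ($Z^*$), $H=C_H(z)O(H)$. Lemma \ref{l:count}(4), applied to $\langle s,z \rangle$, now gives
$$\delta|Z|=|z^H|=|z^{O(H)}| \le n^2.$$
So $D<|Z| \le 4n^4$, which is false for large $D$.

\medskip
\noindent \emph{Step 4. $e(K'') \le n^5$.}

Keep $H=C_G(w)$, and put $O=O(C_G(z))$. By Step 3, $K \cap C_G(t) \subseteq H$. So every link $y$ at $t$ commutes with $t$ and $w$, and hence with $z$. Thus $\langle t,y \rangle$ normalizes $O$, and $|y^O| \le n^2$ by Lemma \ref{l:count}(4). By Step 2 and ($Z^*$),
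$$C_G(z)=C_G(\langle t,z \rangle)\,O.$$
The first factor permutes the links at $t$. Therefore $|y^{C_G(z)}| \le n^3$.

By the choice of $Z$, we have $|C_G(y)| \le |C_G(z)|$. It follows that $|z^{C_G(y)}| \le |y^{C_G(z)}| \le n^3$. In particular,
$$|C_H(y)| \le n^3|C_H(z)|=n^3|C_H(t)|,$$
so $|y^H| \ge |K''|/n^3$. Every link of $K''$ is conjugate in $H$ to a link at $t$. Hence $\ell(K'') \ge |K''|/n^3$, and Lemma \ref{l:count}(3) gives $e(K'') \le n^5$.

\medskip
By Steps 3 and 4, Corollary \ref{c:few} applies to $K''$ and yields $\epsilon(K'') \ge c_2(n,n^5)$. This contradicts Step 1.
\end{proof}

Let $M$ be the bound given by Proposition \ref{p:basic}. By Proposition \ref{p:reduce}, every class $K$ of involutions with $2 \le \nu(K) \le n$ satisfies $\epsilon(K) \ge c_1(n,M)$. This completes the induction, and proves Theorems \ref{t:gap} and \ref{t:main}. It also establishes Proposition \ref{p:basic} for every $n$.

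\section{Proof of Corollaries \ref{c:simple} and \ref{c:lf}}

We first prove Corollary \ref{c:simple}. Let $K=t^G$, and let $N$ be the socle of $G$. Then $N$ is a direct product of nonabelian simple groups, and $C_G(N)=1$. By Lemma \ref{l:support} and Proposition \ref{p:basic}, $\sigma(t)$ consists of at most $2n$ factors, each of order bounded in terms of $n$.

Let $\Omega_1,\dots,\Omega_r$ be the orbits of $G$ on the simple factors that meet $\sigma(t)$, listed in nondecreasing order of size. Thus $r \le 2n$. Let $N_i$ be the product of the factors in $\Omega_1 \cup \dots \cup \Omega_i$, with $N_0=1$, and put $a_i=|\Aut(N_i)|$. Let $k \ge 0$ be least such that $k=r$ or $|\Omega_{k+1}| \ge 8n^2a_k$. For $i<k$ we have $|\Omega_{i+1}|<8n^2a_i$, so $a_{i+1}$ is bounded in terms of $a_i$ and $n$. Hence $a_k$ is bounded in terms of $n$.

The nonempty fibres of the map $K \to \Aut(N_k)$ have equal size. So at least $|K|/a_k$ elements $s \in K$ act on $N_k$ as $t$ does. By the choice of $k$, the number of $s \in K$ for which $\sigma(s) \cap \sigma(t)$ contains a factor outside $N_k$ is at most
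$$2n \cdot \frac{2n|K|}{8n^2a_k}=\frac{|K|}{2a_k}.$$
Thus at least $|K|/(2a_k)$ elements of $K$ commute with $t$ as automorphisms of $N$, and hence commute with $t$ in $G$. This gives $|K| \le 2na_k$. Finally, the center of $\langle K \rangle$ is an abelian normal subgroup of $G$, so is trivial. Therefore $|\langle K \rangle| \le |K|!$, as required. If $G$ is almost simple, then $N \le \langle K \rangle$ and $|G| \le |\Aut(N)|$, so $|G|$ is bounded too.

\medskip
Now let $G$ and $t$ be as in Corollary \ref{c:lf}, and put $n=|t^G \cap C_G(t)|$. If $n=1$, then by ($Z^*$) the group $[H,t]$ has odd order for every finite subgroup $H$ containing $t$. So $[G,t]$ contains no involution.

Suppose that $n \ge 2$, and that each of the $n-1$ links at $t$ has more than $f(n)$ conjugates in $G$. There is a finite subgroup $H$ containing $t$ such that $t^G \cap C_G(t) \subseteq t^H$ and each of these links has more than $f(n)$ conjugates in $H$. This contradicts Theorem \ref{t:gap} and Lemma \ref{l:count}(3). So some link has finitely many conjugates, and these generate a finite normal subgroup of even order.

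If $G$ is simple, then in the first case $[G,t]=1$ and $G=\langle t \rangle$, while in the second case $G$ equals its finite normal subgroup. This proves Corollary \ref{c:lf}.

\medskip
We close with examples that show the limits of these results.

\medskip
\noindent {\bf Example 1:} Let $G=\Sp_4(q)$ with $q$ odd, and let $t$ be a noncentral involution. Then $C_G(t)=\SL_2(q) \times \SL_2(q)$ contains just three involutions, and $t^G \cap C_G(t)=\{t,-t\}$. So in Theorem \ref{t:main} we cannot bound the number of conjugates of $t$ itself, even modulo the solvable radical. Here the only link is $-1$.

\medskip
\noindent {\bf Example 2:} Let $m \ge 5$. Let $P$ be the group of order $2^{m+1}$ generated by a central involution $z$ and involutions $x_i$, $i \in \mathbb{Z}/m\mathbb{Z}$, where $[x_i,x_k]=1$ if $i-k \in \{0,\pm 1\}$ and $[x_i,x_k]=z$ otherwise. Let $G$ be the semidirect product of $P$ with the cyclic group of order $m$ that shifts the indices. Then $x_0$ commutes with six of its conjugates, but the link $x_0x_1$ has at least $m$ conjugates. So the bound in Theorem \ref{t:main} does not hold for every choice of $t'$.

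\medskip
\noindent {\bf Example 3:} Let $G=A_5 \wr A_{4k+1}$. Let $x$ be an involution in one factor of the base group, and let $y \in A_{4k+1}$ be an involution with one fixed point. Then $|x^G \cap C_G(y)|=15$, while every nontrivial normal subgroup of $G$ contains the base group. So Corollary \ref{c:simple} has no analogue for two different classes.

\medskip
\noindent {\bf Example 4:} Let $G=\PSU_3(q)$ with $q \ge 4$ even, and put $n=q-1$. The $(q^3+1)(q-1)$ involutions of $G$ form a single class $K$, with $\nu(K)=n$ and $e(K)=n-1$. Hence $f(n)>n^4$ and $c(n)<n^{-3}$ for these values of $n$.

\end{document}
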